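# Bell violation and uniqueness of equilibrium in the quantum Bayesian Battle of Sexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Bayesian Battle of Sexes, neither player knows whether the other wants to meet. We study this game with Einstein-Podolsky-Rosen probabilities, as a function of the probability $\omega$ that Alice wants to meet. Among all no-signalling probabilities, the equilibrium is unique exactly when $\omega<2/9$. With sealed quantum detectors, equilibria that violate Bell's inequality exist for every $\omega\ge1/4$. When the players choose their own measurements, no equilibrium violates a Bell inequality in any finite dimension, and the equilibrium is unique exactly when $\omega<1/3$. A variant of the game, still with two players, two types and two actions, gives an unbounded ratio between the payoffs attainable with these two kinds of quantum advice.

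## 1. Introduction

Quantum games are usually formulated with state vectors and unitary operations [1]. They can also be formulated with the 16 probabilities of a generalized Einstein-Podolsky-Rosen (EPR) experiment [2]. Iqbal, Chappell, Li, Pearce and Abbott [3] applied this approach to Osborne's Bayesian Battle of Sexes [4], and reported a unique equilibrium that satisfies the Clauser-Horne-Shimony-Holt (CHSH) inequality [5]. They raised two questions: whether a CHSH violation can produce a new outcome, and whether the constraints that quantum mechanics places on probabilities can affect the outcome.

Quantum advantages are known in many Bayesian games whose payoffs are built from Bell expressions [6–10]. Auletta et al. [11] developed a general theory of the equilibria, and Groisman et al. [12] obtained an unbounded advantage of quantum over classical advice in multiplayer games.

Two later works are closest to ours. Abbott, Mhalla and Pocreau [13] distinguished players who hold a quantum system from players who only use a quantum black box. They separated the two equilibrium sets in a multiplayer game by self-testing, and their numerical bounds suggest that black boxes can give higher social welfare. Wang, Scarpa and Winter [14] constructed games, with enlarged action sets, in which separable states give equilibria that are Bell-local but better than all classical ones.

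In this paper we return to the game of Ref. [3] with its original payoffs. We find that the profile reported there is not an equilibrium. We replace the uniqueness claim by exact thresholds, and answer both questions affirmatively.

We also prove that Alice's freedom to choose her measurements rules out every Bell violation. The two models of Ref. [13] therefore differ already for two players, and one contains nonlocal equilibria while the other contains none. The welfare gap between them is established analytically and can be made arbitrarily large. To our knowledge these results are new. Incentives are known to be able to remove the incompatibility of measurements in a zero-sum CHSH game [15]. In our game, entanglement and incompatible measurements both survive in equilibrium.

Section 2 reviews the classical game, and Section 3 introduces the EPR probabilities and payoff relations. Sections 4 and 5 analyse the Nash inequalities for the two kinds of detector. Section 6 compares the payoffs, and Section 7 discusses the results.

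## 2. The Bayesian game of Battle of Sexes

Alice and Bob each choose a concert, Bach ($\mathcal B$) or Stravinsky ($\mathcal S$). Alice prefers $\mathcal B$ and Bob prefers $\mathcal S$. A player of type 1 wants to meet the other, and a player of type 2 wants to avoid the other. The types are private and independent. Alice has type 1 with probability $\omega\in(0,1)$, and Bob has type 1 with probability $\frac12$.

With Alice choosing the row and Bob the column, both in the order $\mathcal B,\mathcal S$, the payoffs of the four types are

$$
\mathrm A_1:\begin{pmatrix}2&0\\0&1\end{pmatrix},\quad
\mathrm A_2:\begin{pmatrix}0&2\\1&0\end{pmatrix},\quad
\mathrm B_1:\begin{pmatrix}1&0\\0&2\end{pmatrix},\quad
\mathrm B_2:\begin{pmatrix}0&2\\1&0\end{pmatrix}.
\tag{1}
$$

We say that a player *concedes* by choosing the concert that he or she likes less. Suppose that the opponent concedes with probability $\pi$. Then conceding is a best reply for type 1 exactly when $\pi\le\frac13$, and for type 2 exactly when $\pi\ge\frac23$.

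We shall need three pure profiles, in which the actions of Alice's two types are listed first:

$$
N_0=\{(\mathcal B,\mathcal B),(\mathcal B,\mathcal S)\},\quad
N_1=\{(\mathcal S,\mathcal B),(\mathcal S,\mathcal S)\},\quad
N_2=\{(\mathcal B,\mathcal B),(\mathcal S,\mathcal S)\}.
$$

The profile $N_0$ is a Nash equilibrium for every $\omega$, and $N_1$ is one for $\frac13\le\omega\le\frac23$.

The profile reported in Ref. [3] is $N_2$. At $N_2$, Alice of type 1 receives 0 and can obtain 1 by switching to $\mathcal S$, so it is not an equilibrium. The constant payoff derivatives in that paper result from replacing $\partial\varepsilon_j/\partial p$ by the reciprocal of $\partial p/\partial\varepsilon_j$, which is not valid for a function of several variables.

### 2.1 Mixed and correlated strategies

For $\omega>\frac13$ there is a mixed equilibrium. Alice of type 1 concedes with probability $1/(3\omega)$, Bob of type 1 concedes with probability $\frac23$, and the players of type 2 never concede.

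Now let the players receive correlated classical signals that are independent of their types. Given Bob's signal, his two types hold the same belief $\pi$, so at most one of them concedes. Whatever Alice's signal is, she therefore expects Bob to concede with probability at most $\frac12$. It follows that *Alice of type 2 never plays $\mathcal S$ in a classical correlated equilibrium.*

## 3. Playing the game with EPR probabilities

Each player has a detector with two settings, one for each type. The outcomes $+1$ and $-1$ recommend $\mathcal B$ and $\mathcal S$. As in Ref. [3], the probabilities $\varepsilon_1,\dots,\varepsilon_{16}$ form four groups, for the type pairs $(1,1),(1,2),(2,1),(2,2)$. Each group is ordered $\mathcal{BB},\mathcal{BS},\mathcal{SB},\mathcal{SS}$. The probabilities are normalized and no-signalling, meaning that a player's marginal does not depend on the other's setting.

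An equilibrium is defined once the possible deviations are specified. We use the two established models.

- With **sealed detectors**, a player may select either setting and then take any action as a function of the outcome. This gives the belief-invariant equilibria [11,16]. For quantum probabilities it gives the set $Q_{\rm corr}$ of Ref. [13].
- With **adjustable detectors**, the players share a state of any finite dimension, and each may perform any measurement on his or her part. This gives the quantum equilibria of Refs. [8,11], denoted by $Q$ in Ref. [13].

Every deviation of the first kind is also of the second kind. An equilibrium with adjustable detectors is thus an equilibrium with sealed ones. Throughout, uniqueness refers to the probability set.

### 3.1 Constraints and payoff relations

It is convenient to record departures from $N_0$. Let $E_x$ be the indicator that Alice of type $x$ plays $\mathcal S$. Let $F_1$ indicate that Bob of type 1 plays $\mathcal S$, and $F_2$ that Bob of type 2 plays $\mathcal B$. Put $a_x=\langle E_x\rangle$, $b_y=\langle F_y\rangle$ and $c_{xy}=\langle E_xF_y\rangle$. A no-signalling set is then determined by the vector

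$$
(a_1,a_2,b_1,b_2;\,c_{11},c_{12},c_{21},c_{22})
=(\varepsilon_3+\varepsilon_4,\ \varepsilon_{11}+\varepsilon_{12},\ \varepsilon_2+\varepsilon_4,\ \varepsilon_5+\varepsilon_7;\ \varepsilon_4,\varepsilon_7,\varepsilon_{12},\varepsilon_{15}),
$$

subject to $\max\{0,a_x+b_y-1\}\le c_{xy}\le\min\{a_x,b_y\}$. In these coordinates

$$
N_0=0,\qquad N_1=(1,0,1,0;1,0,0,0),\qquad N_2=(0,0,1,0;0,0,0,0).
$$

A set is *local* if it is a mixture of factorizable sets. By Fine's theorem [17], a no-signalling set is local exactly when all eight CHSH inequalities hold. Two of these, in Clauser-Horne form [5], are

$$
\Gamma=c_{11}-c_{12}+c_{21}+c_{22}-a_2-b_1\le0,\qquad
\Gamma'=c_{11}+c_{12}-c_{21}+c_{22}-a_1-b_2\le0 .
\tag{2}
$$

Mixtures of quantum sets are quantum, and all local sets are quantum.

Write $\bar E=\omega E_1+(1-\omega)E_2$, $\bar a=\langle\bar E\rangle$ and $\bar c_y=\langle\bar EF_y\rangle$. For an indicator $E$ of Alice and an indicator $F$ of Bob, define

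$$
\begin{aligned}
G_1(E)&=\langle E(3F_1-3F_2-1)\rangle,& H_1(F)&=\langle(3\bar E-1)F\rangle,\\
G_2(E)&=\langle E(3F_2-3F_1-1)\rangle,& H_2(F)&=\langle(3\bar E-2)F\rangle,
\end{aligned}
$$

where the brackets are expanded linearly. The payoff relations of Ref. [3] become

$$
\begin{aligned}
\Pi_{\mathrm A_1}&=1-b_1+b_2+\tfrac12G_1(E_1),& \Pi_{\mathrm B_1}&=1-\bar a+H_1(F_1),\\
\Pi_{\mathrm A_2}&=1+b_1-b_2+\tfrac12G_2(E_2),& \Pi_{\mathrm B_2}&=2-2\bar a+H_2(F_2).
\end{aligned}
\tag{3}
$$

A player's deviation changes only the last term of his or her payoff.

## 4. Nash inequalities with sealed detectors

Consider one of the four types. Let $J$ be its functional, $I$ its indicator, and $I'$ the indicator of the same player's other type. A pure deviation replaces $I$ by $0$, $I'$, $1$, $1-I'$ or $1-I$. The equilibrium conditions are therefore

$$
J(I)\ge\max\{0,J(I')\},
\tag{4}
$$

$$
J(I)+\min\{0,J(I')\}\ge J(1).
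\tag{5}
$$

These also exclude the deviation $1-I$, since they give $2J(I)\ge J(1)$.

Because $G_1(E)+G_2(E)\le0$ and $H_1(F)\ge H_2(F)$, the four conditions (4) are equivalent to

$$
3(c_{11}-c_{12})\ge a_1,\qquad 3(c_{22}-c_{21})\ge a_2,
\tag{6}
$$

$$
3\bar c_2\ge2b_2,\qquad b_1-b_2\le3(\bar c_1-\bar c_2)\le2(b_1-b_2).
\tag{7}
$$

These inequalities are homogeneous, while (5) holds strictly at $N_0$. Hence *any probability set satisfying (6) and (7) becomes an equilibrium when mixed with $N_0$ of weight sufficiently close to 1.* The mixing takes place inside the apparatus and is hidden from the players. It preserves the signs of $\Gamma$ and $\Gamma'$.

### 4.1 Uniqueness and Bell's inequality

Let $\omega<\frac13$, and consider first an equilibrium with $a_2=0$. Then $\bar c_y\le\omega b_y$, so $H_y(F_y)\ge0$ forces $b_1=b_2=0$. Now (6) gives $a_1=0$. Every equilibrium other than $N_0$ therefore has $a_2>0$.

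Put

$$
u=c_{22}-c_{21}\ge\tfrac13a_2,\qquad d=b_1-c_{11}+c_{12}\ge c_{12}\ge0 .
$$

From (7) we obtain $b_1\ge b_2$, together with

$$
b_2\le\tfrac32\left[\omega d+(1-\omega)c_{22}\right],\qquad
\omega(b_1-d)-(1-\omega)u\ge\tfrac13(b_1-b_2).
\tag{8}
$$

In the second inequality we write $\omega b_1=\omega b_2+\omega(b_1-b_2)$ and bound $\omega b_2$ by the first. This gives

$$
(1-\omega)\left(u-\tfrac32\omega c_{22}\right)+\omega\left(1-\tfrac32\omega\right)d+\left(\tfrac13-\omega\right)(b_1-b_2)\le0 .
\tag{9}
$$

The last two terms are non-negative. The first is at least $(1-\omega)(\frac13-\frac32\omega)a_2$. Thus $a_2=0$ whenever $\omega<\frac29$.

Next we substitute $d=2c_{22}-u-a_2-\Gamma$ in (9) and drop the last term:

$$
\left(1-2\omega+\tfrac32\omega^2\right)u+\tfrac12\omega(1-3\omega)c_{22}\le\omega\left(1-\tfrac32\omega\right)(a_2+\Gamma).
$$

Using $u\ge a_2/3$ and $c_{22}\ge0$, we arrive at the following.

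**Result 1.** *For $\omega<\frac29$, $N_0$ is the only equilibrium among all no-signalling sets. For $\omega<\frac13$, every other equilibrium violates the CHSH inequality, with*

$$
\Gamma\ge\frac{2(1-2\omega)(1-3\omega)}{3\omega(2-3\omega)}\,a_2>0 .
$$

### 4.2 The effect of quantum constraints

A quantum probability set can be represented by a pure state and projectors $E_x,F_y$. Consider the decompositions

$$
F_1F_2=E_2F_1-E_2F_1(1-F_2)+(1-E_2)F_1F_2=E_1F_1F_2+(1-E_1)F_1F_2 .
$$

The Cauchy-Schwarz inequality, applied to each term containing both $F_1$ and $F_2$, gives

$$
|\langle F_1F_2\rangle|\ge c_{21}-\sqrt{c_{21}(a_2-c_{22})}-\sqrt{(b_1-c_{21})(b_2-c_{22})},
\tag{10}
$$

$$
|\langle F_1F_2\rangle|\le\sqrt{c_{11}c_{12}}+\sqrt{(b_1-c_{11})(b_2-c_{12})}\le\sqrt{d(b_1+b_2)} .
\tag{11}
$$

Suppose that $\frac29\le\omega\le\frac9{40}$ and that a quantum equilibrium has $a_2>0$. Relations (8)–(11) are homogeneous, so we measure all quantities in units of $a_2$. Dividing (9) by $1-\omega$ and bounding its coefficients on this interval gives

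$$
\left(u-\tfrac13\right)+\tfrac13(1-c_{22})+\tfrac4{21}d+\tfrac18(b_1-b_2)\le\tfrac32\omega-\tfrac13\le\tfrac1{240}.
$$

All four terms on the left are non-negative. Hence

$$
1-c_{22}\le\tfrac1{80},\qquad 0.654<c_{21}\le\tfrac23,\qquad d<0.022,\qquad b_1-b_2\le\tfrac1{30}.
$$

By (8), $b_2-c_{22}\le\frac{27}{80}d+\frac16<0.175$. It follows that $b_2<1.175$ and $b_1<1.209$.

The lower bound (10) now exceeds $0.654-\sqrt{1/120}-\sqrt{0.555\times0.175}>0.25$. The upper bound (11) is below $\sqrt{0.022\times2.384}<0.23$. This contradiction extends the range of uniqueness.

**Result 2.** *For $\omega\le\frac9{40}$, $N_0$ is the only equilibrium among quantum probability sets.*

### 4.3 Equilibria that violate the CHSH inequality

A solution of (6) and (7) at $\omega_0$ can be carried to a larger $\omega$. Let Alice's first setting act as before with probability $\lambda=\omega_0/\omega$, and act as her second setting otherwise. This leaves $\bar E$ unchanged, so (7) and the second inequality of (6) still hold. It remains only to check

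$$
\lambda G_1(E_1)+(1-\lambda)G_1(E_2)\ge0 .
\tag{12}
$$

**No-signalling sets for $\frac29\le\omega\le\frac13$.** Take

$$
V_1=\tfrac1{14}(7,6,7,7;\,7,0,4,6).
$$

At $\omega_0=\frac29$ we have $\bar c_1=\bar c_2=\frac13$ and $b_1=b_2=\frac12$, so (7) holds. Also $G_1(E_1)=1$, $G_2(E_2)=0$ and $G_1(E_2)=-\frac67$. Thus (6) holds, and (12) holds for $\lambda\ge\frac23$. The resulting set has $14\Gamma=9\lambda-5>0$.

**Quantum sets for $\frac14\le\omega\le\frac13$.** Appendix A shows that

$$
V_2=\tfrac1{103}\left(\tfrac{1982}{41},25,\tfrac{88}3,29;\ \tfrac{3446}{123},\tfrac{100}{41},\tfrac{50}3,25\right)
$$

is quantum. At $\omega_0=\frac14$, and in units of $\frac1{103}$,

$$
G_1(E_1)=\tfrac{1164}{41},\qquad G_2(E_2)=0,\qquad G_1(E_2)=-50,
$$

$$
3\bar c_2-2b_2=\tfrac{13}{164},\qquad 3(\bar c_1-\bar c_2)=\tfrac{71}{164},\qquad b_1-b_2=\tfrac13 .
$$

Thus (6) and (7) hold, and (12) holds for $\lambda\ge\frac34$. The resulting set has $103\,\Gamma=\frac{4171}{123}\lambda-21>0$.

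**Quantum sets for $\omega>\frac13$.** With $k_\pm=(2\pm\sqrt2)/8$, the set

$$
V_3=\left(\tfrac12,\tfrac12,\tfrac12,\tfrac12;\ k_+,k_+,k_-,k_+\right)
$$

is quantum (Appendix A), and has $\Gamma'=(\sqrt2-1)/2$. It satisfies the second inequality of (6) and the first of (7).

Add $tN_1+\frac12(3\omega-1)tN_2$ to $V_3$. This affects neither those two inequalities nor $\Gamma'$. It increases the slack in the other three inequalities by $2t$, $\frac12(3\omega-1)t$ and $t$, respectively. All five therefore hold for large $t$, and dividing by the total weight gives a quantum set.

In each of the three cases, mixing with $N_0$ produces an equilibrium.

**Result 3.** *With sealed detectors, equilibria violating the CHSH inequality exist for every $\omega\ge\frac29$. They can be realized quantum mechanically for every $\omega\ge\frac14$.*

## 5. Nash inequalities with adjustable detectors

The argument of this section allows the payoff 2 in (1) to be replaced by any $r>1$. Put $\kappa=(r-1)/(r+1)$, so that the original game has $\kappa=\frac13$.

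Let $\rho$ be the shared state. Describe the measurements by Hermitian operators $A_x,B_y$ of norm at most 1, each being the effect for $\mathcal B$ minus the effect for $\mathcal S$. Write $\bar A=\omega A_1+(1-\omega)A_2$ and $\bar B=\frac12(B_1+B_2)$. Up to a positive factor and terms that they cannot influence, the four types maximize

$$
\langle A_1(\kappa+\bar B)\rangle,\quad\langle A_2(\kappa-\bar B)\rangle,\quad\langle(\bar A-\kappa)B_1\rangle,\quad\langle(-\bar A-\kappa)B_2\rangle .
\tag{13}
$$

### 5.1 Best replies and Bell's inequality

On Alice's space, define

$$
R=\operatorname{Tr}_{\rm B}\rho,\qquad \sigma_y=\operatorname{Tr}_{\rm B}[\rho(1\otimes B_y)],\qquad
\bar\sigma=\tfrac12(\sigma_1+\sigma_2),\qquad\delta=\tfrac12(\sigma_1-\sigma_2).
$$

Then $-R\le\sigma_y\le R$. Alice of type $x$ maximizes $\operatorname{Tr}A_xK_x$, where

$$
K_1=\kappa R+\bar\sigma,\qquad K_2=\kappa R-\bar\sigma .
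$$

As in Helstrom's discrimination problem [18], a best reply equals $\operatorname{sign}K_x$ on the support of $K_x$ and is arbitrary on its kernel. In particular,

$$
A_xK_x=K_xA_x\ge0 .
\tag{14}
$$

We show that (14) implies

$$
|\operatorname{Tr}A_1\bar\sigma|+|\operatorname{Tr}A_2\delta|\le\operatorname{Tr}R .
\tag{15}
$$

This comprises four of the CHSH inequalities. Nothing will be assumed about Bob's incentives, so the other four follow from the substitution $B_y\to-B_y$, which exchanges $K_1$ and $K_2$.

**Reduction to a qubit.** The CHSH expressions are linear in each $A_x$, and the extreme best replies satisfy $A_x^2=1$. We may therefore assume this property.

By Jordan's lemma (see, for example, Ref. [19]), Alice's space is an orthogonal sum of subspaces of dimension one or two, each invariant and irreducible under $A_1,A_2$. Compressing $R$ and $\sigma_y$ to one of these subspaces preserves both (14) and $-R\le\sigma_y\le R$. The traces in (15) add over the subspaces, so it suffices to treat one of them.

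If $R$ has rank at most one, then $\sigma_y=\beta_yR$ with $|\beta_y|\le1$. In this case (15) follows from $|\beta_1+\beta_2|+|\beta_1-\beta_2|\le2$. Otherwise we normalize $\operatorname{Tr}R=1$ and choose Pauli matrices such that

$$
A_{1,2}=Z\cos\phi\pm X\sin\phi .
$$

By (14), $K_x=\frac12(\mu_x+\lambda_xA_x)$ for real numbers with $\lambda_x\ge|\mu_x|$.

**Consequences of the best replies.** Put

$$
e=\tfrac12(\lambda_1+\lambda_2)\sin^2\phi\ge0,\qquad f=\tfrac12(\lambda_1-\lambda_2)\cos^2\phi .
$$

Since $\bar\sigma=\frac12(K_1-K_2)$, we have

$$
\operatorname{Tr}A_1\bar\sigma=e+f,\qquad\operatorname{Tr}A_2\bar\sigma=f-e .
$$

Let $g=\operatorname{Tr}[R(Z\sin\phi+X\cos\phi)]$, which is a Bloch component of $R$ orthogonal to $A_2$. From $2\kappa R=K_1+K_2$ we obtain $\kappa g=\lambda_1\sin\phi\cos\phi$. Therefore

$$
\kappa^2g^2\ge(\lambda_1^2-\lambda_2^2)\sin^2\phi\cos^2\phi=4ef .
\tag{16}
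$$

The matrices $T_y=R^{-1/2}\sigma_yR^{-1/2}$ have norm at most 1. Let $\bar T=\frac12(T_1+T_2)$. Since $\det K_x\le0$, we have $\det(\kappa\pm\bar T)\le0$. Thus one eigenvalue of $\bar T$ is at least $\kappa$ and the other is at most $-\kappa$, so that $\bar T^2\ge\kappa^2$.

**A bound on the second term of (15).** For $t\in[-1,1]$, let $T=\frac{1+t}2T_1-\frac{1-t}2T_2$. Then $R^{1/2}TR^{1/2}=\delta+t\bar\sigma$, and

$$
T^2=\tfrac{1+t}2T_1^2+\tfrac{1-t}2T_2^2-(1-t^2)\bar T^2\le1-(1-t^2)\kappa^2 .
$$

The matrix $R^{1/2}A_2R^{1/2}$ has trace $z=\operatorname{Tr}A_2R$ and determinant $-\det R$. Its trace norm is therefore $\sqrt{z^2+4\det R}$. This is at most $\sqrt{1-g^2}$, because $4\det R\le1-z^2-g^2$. Hölder's inequality now gives

$$
\operatorname{Tr}A_2\delta+t(f-e)\le\sqrt{1-g^2}\,\sqrt{1-(1-t^2)\kappa^2}.
$$

Exchanging $\sigma_1$ and $\sigma_2$ reverses only the sign of $\delta$. Bounding the geometric mean by the arithmetic mean, we obtain

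$$
|\operatorname{Tr}A_2\delta|\le1-\tfrac12g^2-\tfrac12(1-t^2)\kappa^2-t(f-e).
\tag{17}
$$

**The choice of $t$.** There are three cases.

- If $f\le0$, take $t=-1$. The right side of (17) is at most $1-(e-f)\le1-|e+f|$.
- If $f>0$ and $|f-e|\le\kappa^2$, take $t=(f-e)/\kappa^2$. By (16), the right side is at most
$$
1-\frac{\kappa^2}2-\frac{(e+f)^2}{2\kappa^2}\le1-(e+f).
$$
- If $f>0$ and $|f-e|>\kappa^2$, take $t=\operatorname{sign}(f-e)$. Here $\max\{e,f\}>\kappa^2$, so (16) gives $\frac12g^2\ge2\min\{e,f\}$. The right side is at most $1-2\min\{e,f\}-|f-e|=1-(e+f)$.

This proves (15). Combining it with Fine's theorem, Result 1 and the classical equilibria of Section 2, we have the following.

**Result 4.** *For every $r>1$, every $\omega$ and every finite-dimensional state, all equilibria with adjustable detectors are local. For the payoffs (1), the equilibrium is unique if and only if $\omega<\frac13$, and it is then $N_0$.*

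### 5.2 Local equilibria that are not classical

Locality does not imply that classical signals can sustain an equilibrium, as Ref. [14] showed for other games. The same happens in the game (1).

Let $\kappa=\frac13$ and take the state $\cos\theta|00\rangle+\sin\theta|11\rangle$. Put $s=\sin2\theta>0$ and $\gamma=\sqrt{1-s^2}$, with $\theta$ small. Identify an operator $v_XX+v_ZZ$ with the vector $(v_X,v_Z)$. When $|\bar A|,|\bar B|>\kappa$, each operator $K_x$, and each of its counterparts for Bob, has eigenvalues of both signs. By (13), the unique best replies are then the unit vectors

$$
A_{1,2}\parallel(\pm s\bar B_X,\ \kappa\gamma\pm\bar B_Z),\qquad
B_{1,2}\parallel(\pm s\bar A_X,\ -\kappa\gamma\pm\bar A_Z),
\tag{18}
$$

with positive constants of proportionality.

Write $A_x=(\sin\alpha_x,\cos\alpha_x)$ and $B_y=(\sin\beta_y,\cos\beta_y)$. Setting the four cross products in (18) to zero gives equations that are smooth in $s$. At $s=0$ they read

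$$
\sin\alpha_{1,2}\,(\tfrac13\pm\bar B_Z)=0,\qquad\sin\beta_{1,2}\,(-\tfrac13\pm\bar A_Z)=0 .
$$

For $\omega>\frac13$, the mixed equilibrium of Section 2.1 supplies the solution

$$
\cos\alpha_1=1-\tfrac2{3\omega},\quad\alpha_2=0,\quad\cos\beta_1=\tfrac13,\quad\beta_2=\pi,\qquad\alpha_1,\beta_1\in(0,\pi).
$$

At this point each of the four equations has exactly one nonzero partial derivative. These are $-\frac12\sin\alpha_1\sin\beta_1$, $\frac23$, $-\omega\sin\alpha_1\sin\beta_1$ and $\frac23$, taken with respect to $\beta_1,\alpha_2,\alpha_1,\beta_2$, respectively. The implicit function theorem therefore continues the solution to small $s>0$.

At $s=0$ we have $\bar A_X,\bar B_X>0$ and $\bar A_Z=-\bar B_Z=\frac13$. Hence $|\bar A|,|\bar B|>\kappa$ for small $s$. The constants in (18) are positive, as the $X$ components show for type 1 and the $Z$ components for type 2. The continued solution is thus an equilibrium.

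Alice of type 2 measures a rank-one projector, so $a_2\ge\sin^2\theta>0$. By Section 2.1, this is impossible classically.

**Result 5.** *For every $\omega>\frac13$, every sufficiently weakly entangled pure two-qubit state supports an equilibrium with adjustable detectors that no classical correlated equilibrium reproduces.*

## 6. Players' payoffs at the new equilibria

Let $\Sigma=\omega\Pi_{\mathrm A_1}+(1-\omega)\Pi_{\mathrm A_2}+\frac12(\Pi_{\mathrm B_1}+\Pi_{\mathrm B_2})$ be the total expected payoff. From (3),

$$
\Sigma=\tfrac52+\left(\tfrac12-\omega\right)b_1+\omega(3c_{11}-2a_1-b_1)+(1-\omega)(3c_{22}-2a_2-2b_2).
\tag{19}
$$

The last two brackets are never positive. For $\omega\le\frac12$, the maximum of $\Sigma$ over all no-signalling sets is therefore $3-\omega$, and the deterministic profile $N_1$ attains it. For $\omega<\frac13$, however, $N_1$ is not an equilibrium, and adjustable detectors give only $\Sigma=\frac52$.

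Let $\frac3{10}\le\omega<\frac13$, and consider the quantum set (Appendix A)

$$
V_4=\tfrac1{36}(18,18,18,18;\,16,2,11,17).
$$

We form the mixture

$$
W=\frac{6(1-3\omega)V_4+(10\omega-3)N_1+4(1-3\omega)N_0}{7-20\omega}.
\tag{20}
$$

Given (4), we have $G_1(E_2)\le0$, $G_2(E_1)\le0$ and $H_1(F_2)\ge0$. Conditions (4) and (5) therefore amount to the non-negativity of the following ten affine expressions.

| Expression | $V_4$ | $N_1$ | $N_0$ |
|---|---|---|---|
| $G_1(E_1)$ | $2/3$ | $2$ | $0$ |
| $G_2(E_2)$ | $0$ | $0$ | $0$ |
| $H_2(F_2)$ | $5(1-3\omega)/12$ | $0$ | $0$ |
| $H_1(F_1)-H_1(F_2)$ | $(10\omega-3)/6$ | $3\omega-1$ | $0$ |
| $H_2(F_2)-H_2(F_1)$ | $(3-10\omega)/6$ | $2-3\omega$ | $0$ |
| $G_1(E_1)+G_1(E_2)-G_1(1)$ | $2/3$ | $0$ | $1$ |
| $G_2(E_1)+G_2(E_2)-G_2(1)$ | $-2/3$ | $0$ | $1$ |
| $H_1(F_1)-H_1(1)$ | $(5\omega-1)/12$ | $0$ | $1$ |
| $H_2(F_2)-H_2(1)$ | $(11-15\omega)/12$ | $2-3\omega$ | $2$ |
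| $H_2(F_1)+H_2(F_2)-H_2(1)$ | $5(1-\omega)/6$ | $0$ | $2$ |

Only the fourth, fifth and seventh rows contain negative entries. Their values at $W$ are $0$, $(10\omega-3)/(7-20\omega)$ and $0$. Hence $W$ is an equilibrium with sealed detectors, and (19) gives

$$
\Sigma(W)=\frac52+\frac{27\omega-17\omega^2-7}{2(7-20\omega)} .
$$

Now modify the game by two bonuses. Alice receives an extra $M>0$ whenever Bob has type 1 and plays $\mathcal S$, and Bob receives an extra $M$ whenever Alice plays $\mathcal S$. By no-signalling, neither player can influence his or her own bonus, so all the equilibrium sets are unchanged.

At $\omega=\frac3{10}$, the profile $N_0$ still pays Alice 1 and Bob $\frac32$. The set $W$ has $b_1=\bar a=\frac3{10}$, so it pays them at least $3M/20$ and $3M/10$, respectively.

**Result 6.** *In the game (1), sealed quantum detectors give a higher total payoff than every classical or adjustable-detector equilibrium when $(27-\sqrt{253})/34<\omega<\frac13$. As $\omega$ increases to $\frac13$, this payoff tends to the unconstrained optimum $\frac83$, against $\frac52$. In the game with bonuses, the ratio of the payoffs is unbounded as $M\to\infty$, for both players at once.*

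## 7. Discussion

The results for the payoffs (1) are collected below. "Nonlocal" means that an equilibrium violating the CHSH inequality exists.

| Range of $\omega$ | Adjustable detectors | Sealed, quantum | Sealed, no-signalling |
|---|---|---|---|
| $(0,\frac29)$ | $N_0$ only | $N_0$ only | $N_0$ only |
| $[\frac29,\frac9{40}]$ | $N_0$ only | $N_0$ only | nonlocal |
| $(\frac9{40},\frac14)$ | $N_0$ only | not determined | nonlocal |
| $[\frac14,\frac13)$ | $N_0$ only | nonlocal | nonlocal |
| $[\frac13,1)$ | several, all local | nonlocal | nonlocal |

The fourth row answers the first question of Ref. [3]. In that range, quantum probabilities produce new equilibria, and every new equilibrium violates Bell's inequality. The second row answers the other question. There, no-signalling and non-negativity allow new equilibria, but quantum mechanics excludes all of them.

Nonlocality plays a different role here than in games built from Bell expressions. By (19), it does not raise the largest feasible total payoff for $\omega<\frac13$. Its effect is on the incentives: near $\omega=\frac13$, a small admixture of $V_4$ in (20) sustains play close to the efficient profile $N_1$, which Bob would otherwise abandon. The effect requires sealed detectors, because by Section 5.1 Alice can improve on her measurements in any realization of a nonlocal set.

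Two points remain open. We have only bracketed the onset of new equilibria for sealed quantum detectors, between $\frac9{40}$ and $\frac14$. Also, Result 4 uses the equal probabilities of Bob's types. Appendix B shows that this assumption cannot simply be dropped, but we have not determined all the priors for which locality holds.

## Appendix A

For $V_2$, take the state

$$
|\psi\rangle=\frac{5|00\rangle+2|10\rangle-6\sqrt2\,|11\rangle}{\sqrt{101}},
$$

with Alice's qubit first. Let $E_1,E_2,F_1,F_2$ project onto

$$
\frac{4|0\rangle-5|1\rangle}{\sqrt{41}},\qquad|0\rangle,\qquad\frac{\sqrt2|0\rangle+|1\rangle}{\sqrt3},\qquad|0\rangle,
$$

respectively. The Born rule gives

$$
V=\tfrac1{101}\left(\tfrac{1900}{41},25,\tfrac{82}3,29;\ \tfrac{3200}{123},\tfrac{100}{41},\tfrac{50}3,25\right),
$$

and $V_2=(101V+2N_1)/103$.

For $V_3$ and $V_4$, take $(|00\rangle+|11\rangle)/\sqrt2$. Let $E_x,F_y$ have unit Bloch vectors $\mathbf e_x,\mathbf f_y$, with $\mathbf f_y$ in the $XZ$ plane. Then $a_x=b_y=\frac12$ and $c_{xy}=\frac14(1+\mathbf e_x\cdot\mathbf f_y)$. The two sets are obtained from

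$$
V_3:\quad\mathbf e_1=(1,0,0),\quad\mathbf e_2=(0,0,-1),\quad\mathbf f_{1,2}=\tfrac1{\sqrt2}(1,0,\pm1),
$$

$$
V_4:\quad\mathbf e_1=(0,0,1),\quad\mathbf e_2=\left(\tfrac5{4\sqrt2},\sqrt{\tfrac{55}{1568}},-\tfrac37\right),\quad\mathbf f_{1,2}=\tfrac19(4\sqrt2,0,\pm7).
$$

## Appendix B

Keep the payoffs (1), but let Bob have type 1 with probability $\frac13$. Then (18) holds with $\bar B=\frac13(B_1+2B_2)$.

Fix $\beta_1=\pi/3$, and regard $(\alpha_1,\alpha_2,\omega,\beta_2)$ as the unknowns in the four equations of Section 5.2. At $s=0$ these equations have the solution $(\pi,0,\frac13,\pi)$, with Jacobian $\operatorname{diag}(\frac16,\frac56,-\sqrt3,\frac23)$. The solution therefore continues smoothly to small $s>0$, with

$$
\alpha_1=\pi-\sqrt3\,s+O(s^2),\quad\alpha_2=-\tfrac{\sqrt3}5s+O(s^2),\quad\omega=\tfrac13+O(s^2),\quad\beta_2=\pi+O(s^2).
$$

Here $|\bar B|^2\to\frac13$ and $\bar A_X=\frac{\sqrt3}5s+O(s^2)>0$. The equation for $B_1$ gives

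$$
\bar A_Z=\tfrac13\gamma+\tfrac1{\sqrt3}s\bar A_X=\tfrac13+\tfrac1{30}s^2+O(s^3).
$$

Thus $|\bar A|,|\bar B|>\frac13$. The constants in (18) are positive, as the $X$ component shows for $B_1$ and the $Z$ components for the other three. The solution is therefore an equilibrium with adjustable detectors.

Using $\langle A_xB_y\rangle=\cos\alpha_x\cos\beta_y+s\sin\alpha_x\sin\beta_y$, we find

$$
\langle A_1B_1\rangle+\langle A_2B_1\rangle+\langle A_1B_2\rangle-\langle A_2B_2\rangle=2+\tfrac9{25}s^2+O(s^3),
$$

which violates the CHSH inequality for small $s>0$.
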